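# Subdiffusion and the cage effect: sharp bounds from successive particle displacements

Claude

*Autonomous unpublished manuscript*

## Abstract

In a dense colloidal suspension, a particle that has just moved tends to be pushed back by its neighbors. The strength $c$ of this back-dragging has been linked to the anomalous diffusion exponent by the approximation $\gamma\approx1+\log_2(1-c)$. We replace this approximation with inequalities that hold for any equilibrium Brownian dynamics, including non-Gaussian motion. Two averages of the back-dragging curve confine $\gamma$ to an explicit interval, which cannot be improved and which narrows as the curve bends. Longer sequences of displacements give estimates that converge to $\gamma$ at the optimal rate. We also prove that the original formula, with a suitably averaged $c$, gives the exponent at $\sqrt2$ times the lag time to within $0.011$.

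*Keywords:* Glass transition; colloids; anomalous diffusion; cage effect

## 1. Introduction

When a colloidal suspension approaches its glass transition, each particle spends long periods enclosed by its neighbors. The mean square displacement (MSD) $M(t)$ then develops a plateau, on which the exponent $\gamma(t)=d\ln M/d\ln t$ falls well below one. Doliwa and Heuer studied this caging in simulations by comparing two successive displacements [1,2], and Weeks and Weitz did so by confocal microscopy [3]. On average the second displacement opposes the first. It is proportional to the first at short distances, with coefficient $c$, and levels off beyond the cage size. These authors connected caging to subdiffusion through

$$\gamma(\Delta t)\approx 1+\log_2[1-c(\Delta t)].\tag{1}$$

Equation (1) replaces a derivative by a finite difference and a bent curve by a straight line. Neither step has an error estimate.

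Some exact results are available. The MSD of an equilibrium Brownian system is a positive superposition of relaxation modes [4,5]. The "mean back relaxation," an averaged ratio of successive displacements, tends to $1/2$ at long times for confined particles obeying detailed balance [6]. For Gaussian overdamped equilibrium motion it is fixed by the MSD and lies between $0$ and $1/2$ [7]. None of these results uses the bending of the back-dragging curve, which is absent for Gaussian motion.

In this work we show that the bending constrains $\gamma$, and we find the best possible constraint in terms of two averages of the curve. We then show how further displacements remove the remaining uncertainty, and we determine when Eq. (1) can be trusted. All results are analytical.

## 2. Theoretical procedure

Let $\omega_t$ be the microscopic state of the sample and $\vec r(t)$ the position of a tagged particle. We make three assumptions.

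1. The dynamics is stationary and Markovian. Given $\omega_t$, later states and displacements are independent of earlier ones, with a law that does not depend on $t$.
2. Detailed balance holds. The processes $(\omega_t,\vec r(t)-\vec r(0))$ and $(\omega_{-t},\vec r(-t)-\vec r(0))$ have the same law.
3. $M(t)=\langle|\vec r(t)-\vec r(0)|^2\rangle$ is finite, positive and continuous for $t>0$.

These assumptions cover equilibrium Brownian particles at any concentration and in any dimension, with polydispersity and hydrodynamic interactions. They also cover reversible hopping models. The motion of the tagged particle alone need not be Markovian.

As in Refs. [1,3], let $\Delta\vec r_{mn}=\vec r(n\Delta t)-\vec r(m\Delta t)$ and $r_{01}=|\Delta\vec r_{01}|$, and let $x_{12}$ be the component of $\Delta\vec r_{12}$ along $\Delta\vec r_{01}$. The back-dragging curve is

$$b(r)=-\langle x_{12}\mid r_{01}=r\rangle,\qquad b(0)=0 .$$

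The coefficient $c$ in Eq. (1) is its initial slope. We use instead two averages of $b=b(r_{01})$ over the distribution of $r_{01}$:

$$\bar c=\frac{\langle r_{01}b\rangle}{\langle r_{01}^2\rangle},\qquad c_*=\frac{\langle b^2\rangle}{\langle r_{01}b\rangle}.\tag{2}$$

Both can be computed from the two quantities plotted in Fig. 3 of Ref. [3]. For a straight line both equal $c$. In general their difference measures the bending:

$$c_*-\bar c=\frac{\langle(b-\bar c\,r_{01})^2\rangle}{\bar c\,\langle r_{01}^2\rangle}.\tag{3}$$

We exclude the uncaged case $\bar c=0$, for which Eqs. (7) and (9) below give $\gamma=1$.

## 3. Results

Our main result is that, at every lag time, $0<\bar c\le c_*\le 1/2$ and

$$\boxed{\,1-2\bar c\;\le\;\gamma(\Delta t)\;\le\;1-\bar c\,\psi(c_*)\,}\tag{4}$$

where

$$\psi(\kappa)=\frac1\kappa+\frac{(1-2\kappa)\ln(1-2\kappa)}{2\kappa^2}=\sum_{k\ge1}\frac{2^k\kappa^{k-1}}{k(k+1)} .\tag{5}$$

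The series shows that $\psi$ is increasing and convex, with $\psi(0)=1$ and $\psi(1/2)=2$. Neither side of Eq. (4) can be improved, for any values of $\bar c$ and $c_*$.

To prove Eq. (4), we describe the cage by an operator. Take $\Delta t=1$. Consider the square-integrable vector functions $F(\omega_0,\Delta\vec r_{01},\omega_1)$ of one step that change sign when the step is reversed. They form a Hilbert space with inner product $(F,G)=\langle F\cdot G\rangle$. Write $F_k$ for $F$ evaluated on the step from time $k$ to time $k+1$, and define

$$(TF)(\omega)=\langle F_0\mid\omega_0=\omega\rangle .$$

Detailed balance gives $\langle F_0\mid\omega_1\rangle=-(TF)(\omega_1)$. The adjoint of $T$ therefore sends a function $\phi$ of the state to

$$T^*\phi=\tfrac12[\phi(\omega_0)-\phi(\omega_1)].$$

It follows that $TT^*=(1-P)/2$, where $P$ is the transition operator over unit time. By detailed balance, $P$ is the square of the self-adjoint contraction that propagates over half that time, so $0\le P\le1$. Since $\|T^*T\|=\|TT^*\|$, the *cage operator* $K=T^*T$ satisfies $0\le K\le1/2$.

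Conditioning on $\omega_1$ and using $PT=T(1-2K)$, we find for $k\ge1$

$$-\langle F_0\cdot G_k\rangle=(F,T^*P^{k-1}TG)=(F,K(1-2K)^{k-1}G).\tag{6}$$

Thus $K$ controls the anticorrelation of every function that is odd under reversal, linear or not.

Let $e=\Delta\vec r_{01}/\sqrt{M(1)}$. Let $\nu$ be the spectral measure of $K$ in this unit vector, a probability measure on $0\le\kappa\le1/2$. Equation (6) with $k=1$ gives

$$\bar c=(e,Ke)=\int\kappa\,d\nu .\tag{7}$$

Put $u=1-2\kappa$. Expanding the square of a sum of steps and using Eq. (6) gives $M(n+1)-M(n)=M(1)\int u^n d\nu$. Hence, for integer $s$,

$$M(s)=M(1)\int\frac{1-u^s}{1-u}\,d\nu ,\tag{8}$$

where the integrand equals $s$ at $u=1$.

Equation (8) in fact holds for all $s>0$. Repeat the argument with time step $1/q$, for an integer $q$, and call the resulting spectral variable $v$. Substitute $u=v^q$ and absorb the positive factor $M(1/q)(1-v^q)/[M(1)(1-v)]$ into the measure. This gives Eq. (8) at all multiples of $1/q$, with a possibly different measure. The integer times fix all moments of that measure, so it equals $\nu$. Continuity extends the formula from rational to real $s$. Equation (8) is the known mode superposition [4,5], with its weights identified as the spectrum of $K$.

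Differentiating at $s=1$ gives

$$\gamma=\int\frac{-u\ln u}{1-u}\,d\nu=1-\int\kappa\,\psi(\kappa)\,d\nu .\tag{9}$$

The shape of the back-dragging curve enters through the odd function

$$g=\frac{b(r_{01})}{r_{01}}\,e ,$$

taken to be zero when $r_{01}=0$. By Eq. (6) and the definition of $b$,

$$(g,Ke)=-\frac{\langle b\,x_{12}\rangle}{M(1)}=\frac{\langle b^2\rangle}{M(1)}=(g,g)=\bar c\,c_* .$$

The Cauchy–Schwarz inequality then gives

$$\int\kappa^2d\nu=\|Ke\|^2\ge\bar c\,c_* .\tag{10}$$

So the probability measure $\kappa\,d\nu/\bar c$ has mean at least $c_*$. This proves $c_*\le1/2$, and Eq. (3) gives $\bar c\le c_*$. By Eq. (9), the average of $\psi$ over the same measure is $(1-\gamma)/\bar c$. This average is at most $2$. It is at least $\psi(c_*)$, by Jensen's inequality and the monotonicity of $\psi$. This proves Eq. (4).

To see that the bounds are sharp, fix $0<\bar c\le c_*<1/2$ and any $\kappa$ with $c_*<\kappa\le1/2$. (At $c_*=1/2$ the two bounds coincide.) We construct a sample with these values of $\bar c$ and $c_*$, and with $\gamma=1-\bar c\,\psi(\kappa)$.

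A fraction $1-\epsilon$ of the particles rattle harmonically about centers that diffuse independently of the rattling. The rattling is an isotropic Ornstein–Uhlenbeck process with correlation $(1-2\kappa)^{|t|}$. At $\kappa=1/2$ this means independent positions at distinct times, which our assumptions allow. The remaining particles diffuse freely. For a parameter $c_0\in[c_*,\kappa]$, choose the amplitudes so that the rattling, the centers and the free particles contribute

$$\frac{\bar c}{\kappa},\qquad \frac{\bar c}{c_0}-\frac{\bar c}{\kappa},\qquad 1-\frac{\bar c}{c_0}$$

to $M(1)=1$. Then $\nu$ has weight $\bar c/\kappa$ at $\kappa$ and the rest at zero. Equations (7) and (9) give the required $\bar c$ and $\gamma$.

It remains to match $c_*$. The first population is Gaussian, with linear back-dragging of slope $c_0$. If $c_*=\bar c$, we take $c_0=\bar c$ and $\epsilon=0$. Otherwise,

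$$b(r)=c_0r\,\frac{p_1}{p_1+p_2},$$

where $p_1$ and $p_2$ are the displacement densities of the two populations, weighted by their fractions. As $\epsilon\to0$, $p_1$ tends to a fixed Gaussian and $p_2\to0$. The ratio $\langle b^2\rangle/\langle r_{01}b\rangle$ is at most $c_0$, and it tends to $c_0$ by dominated convergence. For small fixed $\epsilon$, it is therefore at most $c_*$ when $c_0=c_*$ and above $c_*$ when $c_0=\kappa$. By continuity it equals $c_*$ for some $c_0$. Varying $\kappa$ now produces every $\gamma$ from the lower bound in Eq. (4) up to values arbitrarily close to the upper bound.

This example also shows that the initial slope is not enough to determine $\gamma$. Take $c_0=\kappa$, and let $\epsilon\to0$ and then $\bar c\to0$. The initial slope tends to $c_0$ while $\gamma\to1$. For $c_0$ near $1/2$, Eq. (1) instead predicts $\gamma$ near zero.

The initial slope need not even be positive. Let a particle hop at unit rate between neighboring sites at $-L,-1,1,L$, with $L>3$. On odd functions of position the generator is

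$$\begin{pmatrix}-3&1\\1&-1\end{pmatrix},$$

whose exponential has positive off-diagonal entries. The mean displacement from site $1$ is therefore $aL+O(1)$, with $a>0$ independent of $L$. A step of length $2$ connects the inner sites, so $b(2)=-aL+O(1)$. All other nonzero steps have length at least $L-1$, and $b(r)/r$ stays bounded for them.

For large $L$, the mean back relaxation $\langle b/r_{01}\mid r_{01}>0\rangle$ is thus negative. Its positivity, which Ref. [7] left open, does not follow from detailed balance. It is the particular weighting in Eq. (2) that gives universal bounds.

The gap in Eq. (4) can be closed by using more of the trajectory. Let $W_n$ be the closed span of the functions $K^jf$, where $0\le j<n$ and $f$ is any odd function of the displacement alone. Let $K_n$ be $K$ projected onto $W_n$. By Eq. (6), all inner products and matrix elements in $W_n$ are linear combinations of the observable correlations $\langle f_0\cdot f'_k\rangle$ with $0\le k\le2n-1$. For example, $K_1f$ is the odd part of $-\langle f(\Delta\vec r_{12})\mid\Delta\vec r_{01}\rangle$. The estimate

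$$\gamma_n=1-(e,K_n\psi(K_n)e)$$

therefore requires only $2n$ successive displacements. We claim that

$$1-\bar c\,\psi(c_*)\ge\gamma_1\ge\gamma_2\ge\dots\ge\gamma,\qquad \gamma_n-\gamma\le\frac{\ln2}{2n^2}.\tag{11}$$

Since $e$ and $g$ lie in $W_1$, Eqs. (7) and (10) also hold for $K_1$. The Jensen argument then gives the first inequality.

For the others we use the standard variational treatment of resolvents [8]. The series in Eq. (5) gives

$$\kappa\psi(\kappa)=\int_0^1\frac{1-z}{z}\left[\frac1{1-2z\kappa}-1\right]dz .$$

Let $B=1-2zK$, so that $B\ge1-z>0$ for $z<1$. For any $F$,

$$(e,B^{-1}e)-\big[2(F,e)-(F,BF)\big]=(e-BF,\,B^{-1}(e-BF)).$$

The maximum of the square bracket over $F\in W_n$ is $(e,(1-2zK_n)^{-1}e)$. Therefore

$$\gamma_n-\gamma=\int_0^1\frac{1-z}{z}\,\min_{F\in W_n}(e-BF,\,B^{-1}(e-BF))\,dz .\tag{12}$$

This is nonnegative and does not increase with $n$.

To bound it, let $C_n$ be the Chebyshev polynomial of degree $n$, and define a polynomial $p$ of degree $n-1$ by

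$$1-(1-2z\kappa)\,p(\kappa)=\frac{C_n(4\kappa-1)}{C_n(2/z-1)} .$$

This is possible because both sides equal one at $\kappa=1/(2z)$. Take $F=p(K)e$ in Eq. (12), and use $|C_n(4\kappa-1)|\le1$ on the spectrum and $(1-z)B^{-1}\le1$. With $2/z-1=\cosh\theta$ we obtain

$$\gamma_n-\gamma\le\int_0^\infty\frac{\tanh(\theta/2)}{\cosh^2n\theta}\,d\theta\le\int_0^\infty\frac{\theta\,d\theta}{2\cosh^2n\theta}=\frac{\ln2}{2n^2},$$

which completes the proof of Eq. (11).

Sometimes two displacements already suffice. Suppose that the particle performs reversible Markovian hopping among finitely many sites whose difference vectors are all distinct. Each nonzero displacement then identifies both of its endpoints. So $W_1$ is the whole space, and $\gamma=\gamma_1$ exactly.

In general, no method can improve the order $n^{-2}$. Let $E_N$ be the error of the best uniform approximation to $h(u)=-u\ln u/(1-u)$ on $[0,1]$ by polynomials of degree $N$. The corresponding error for $u\ln u$ is known to lie between two positive multiples of $N^{-2}$ [9]. Multiplying an approximation to $h$ by $1-u$ therefore shows that $E_N\ge{\rm const}/N^2$.

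The best approximation to $h$ has an error that alternates between $\pm E_N$ at $N+2$ points. The signed measure on these points that annihilates polynomials of degree $N$ also alternates in sign. Its normalized positive and negative parts have equal moments through order $N$, but their integrals of $h$ differ by $2E_N$. Each is the measure $\nu$ of a sum of independent Ornstein–Uhlenbeck and Brownian motions. By Eq. (6), these two Gaussian processes have the same law for $N+1$ successive displacements when their $M(1)$ are equal. By Eq. (9), their exponents differ by $2E_N$. Taking $N=2n-1$ proves the claim.

We now return to Eq. (1), with $c$ replaced by $\bar c$, and write

$$\bar\gamma(\Delta t)=1+\log_2[1-\bar c(\Delta t)].$$

Even this can be a poor estimate of $\gamma(\Delta t)$. A single harmonic cage with $\bar c=3/8$ has $\gamma=\frac13\ln4=0.462$, whereas $\bar\gamma=0.322$. However, for every system obeying our assumptions,

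$$\boxed{\,-0.006<\bar\gamma(\Delta t)-\gamma(\sqrt2\,\Delta t)<0.011\,}\tag{13}$$

To prove this, note that $M(2\Delta t)=2(1-\bar c)M(\Delta t)$. Thus $\bar\gamma$ is exactly the average of $\gamma$ over $\ln t$ between $\Delta t$ and $2\Delta t$. The midpoint rule gives

$$\bar\gamma(\Delta t)-\gamma(\sqrt2\,\Delta t)=\frac{(\ln2)^2}{24}\,\gamma''\tag{14}$$

at some intermediate time, where $\gamma''=d^2\gamma/d(\ln t)^2$. We need a universal bound on $\gamma''$.

Take the time in question as the unit in Eq. (8). Put $u=e^{-x}$ and $y=1-\gamma$, and define $d\rho=x(e^x-1)^{-1}d\nu$ on $0\le x<\infty$. By Eq. (9), $\rho$ has total mass $\gamma$. The first three derivatives of $M$ with respect to $\ln t$, divided by $M$, are the integrals over $\rho$ of $1$, $1-x$ and $1-3x+x^2$. Calling them $m_1,m_2,m_3$, we have

$$\gamma''=m_3-3m_1m_2+2m_1^3=y(1-y)(2y-1)+\int x(x-3y)\,d\rho .\tag{15}$$

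Since $x(x-3y)\ge-9y^2/4$,

$$\gamma''\ge-\tfrac14\gamma(1-\gamma)(5-\gamma)>-0.283 .$$

For the upper bound, let $w(x)=(e^x-1-x)/x^2$. Because $\nu$ has unit mass, $\int xw\,d\rho\le y$. Call a pair $(y,A)$ admissible if $A\ge0$ and $x-3y\le Aw(x)$ for all $x\ge0$. For such a pair, Eq. (15) gives

$$\gamma''\le y(1-y)(2y-1)+Ay .\tag{16}$$

The admissible pairs form a convex set, and increasing either coordinate preserves admissibility. The Taylor coefficients of $w$ are positive, so $w$ is convex. Its tangent at $x_0$ gives the admissible pair

$$y=\frac13\left[x_0-\frac{w(x_0)}{w'(x_0)}\right],\qquad A=\frac1{w'(x_0)} .$$

Taking $x_0=2,3,4,5$ and rounding upward gives $(0,2)$, $(0.36,1.08)$, $(0.76,0.56)$ and $(1.16,0.28)$. Interpolating between them gives the following bounds.

| Range of $y$ | Admissible $A$ | Bound from Eq. (16) | Maximum is at most |
|---|---|---|---|
| $[0,0.36]$ | $2-2.5y$ | $2y-2.5y^2$ | $0.400$ |
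| $[0.36,0.76]$ | $1.548-1.3y$ | $0.548y+1.7y^2-2y^3$ | $0.531$ |
| $[0.76,1]$ | $1.092-0.7y$ | $0.092y+2.3y^2-2y^3$ | $0.523$ |

In the first row we dropped the first term of Eq. (16), which is nonpositive there. Thus $-0.283<\gamma''\le0.531$. Since $(\ln2)^2/24=0.02002$, Eq. (13) follows.

Equation (13) is close to the best possible. Take $\Delta t=1/\sqrt2$, and consider Gaussian motions with MSDs proportional to $1-e^{-4t}+t/4$ and to $m-e^{-t}$. Both have the form of Eq. (8) when $m\ge1$. Choose $m\approx1.6952$ so that they have the same $\bar c$, and scale them to the same $M(\Delta t)$. Two successive displacements then have the same law in both, with $\bar\gamma=0.2725$. Their exponents at $t=1$ are $0.2625$ and $0.2772$. So the constant $0.011$ cannot be lowered to $0.010$, and no formula based on two successive displacements can guarantee an error of $0.007$ at this time.

## 4. Discussion

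We have shown that detailed balance turns the link between caging and subdiffusion into exact inequalities. The lower bound in Eq. (4) follows from the known concavity of the MSD. The new content is the dependence of the upper bound on the bending of the back-dragging curve, its sharpness, and Eqs. (11) and (13). Our use of nonlinear functions to tighten a spectral bound is in the spirit of variational methods for molecular kinetics [10]. Here those functions depend only on displacements, so the positions of the cages need not be known.

The bending can matter a great deal. With $\bar c=0.2$ and a straight curve, Eq. (4) gives $0.600\le\gamma\le0.767$. With the same $\bar c$ and $c_*=0.45$, it gives $0.600\le\gamma\le0.670$, which excludes the value $\bar\gamma=0.678$. As $c_*\to1/2$, the interval closes on the linear law $\gamma=1-2\bar c$.

Weeks and Weitz report $c=0.26$, with curves that level off at large displacements [3]. If $0\le b(r)\le cr$, then $\bar c\le c_*\le0.26$, and Eq. (4) guarantees $\gamma\ge0.48$. We have not reanalyzed their data. Our results do show that the two approximations in Eq. (1) act in opposite directions near the end of the plateau. Using $c$ in place of $\bar c$ lowers the estimate, while averaging over later times raises it.

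The bounds are compatible with two common limitations of particle tracking. First, Eq. (10) remains true if $\langle b^2\rangle$ is computed from bin averages of $b$, since the same test-function argument applies. Second, independent localization errors can be included in the state $\omega_t$, and they add a constant $M_0$ to the MSD. All of our inequalities then hold for the measured trajectories, and the true exponent is the measured one multiplied by $M/(M-M_0)$. Sampling errors in the averages must still be estimated separately.

Equations (6) and (10) also give a prediction for a third displacement,

$$0\le-\frac{\langle\Delta\vec r_{01}\cdot\Delta\vec r_{23}\rangle}{\langle r_{01}^2\rangle}\le\bar c\,(1-2c_*).$$

Our assumptions exclude aging glasses, driven samples and inertial motion. In an overdamped sample, a significant violation of this inequality, or of $c_*\le1/2$, would therefore be evidence that the sample is out of equilibrium.
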